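# Non-tangential and Carleson bounds for elliptic maximal regularity operators without kernel estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Rosén proved non-tangential and Carleson estimates for causal Calderón–Zygmund operators. They asked whether these estimates hold, at least for $p=q=2$, for the maximal regularity operators of a general $t$-independent elliptic system. We prove that they do, in every dimension and for all bounded accretive complex coefficients. For $n\ge3$ and $q=2$, the exponents valid for all coefficients are exactly $2n/(n+2)\le p\le 2n/(n-2)$. For real equations every $1<p<\infty$ is allowed. The main tool is that solutions satisfy almost Lipschitz estimates outside a Carleson family of cubes that depends only on the coefficients.

## 1. Introduction

### Setting

Let $V=\mathbb C^m\oplus\mathbb C^{nm}$, with vectors $\xi=(\xi_\perp,\xi_\parallel)$. Let $A\in L^\infty(\mathbb R^n;\mathcal L(V))$ satisfy $\operatorname{Re}\langle A(x)\xi,\xi\rangle\ge\kappa|\xi|^2$ for some $\kappa>0$. An *$A$-solution* is a weak solution of $\operatorname{div}A(x)\nabla u=0$ in an open subset of $\mathbb R^{1+n}$, where $\nabla=\nabla_{t,x}$. Put

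$$
A=\begin{bmatrix}a&b\\c&d\end{bmatrix},\qquad
B=\begin{bmatrix}a^{-1}&-a^{-1}b\\ca^{-1}&d-ca^{-1}b\end{bmatrix},\qquad
D=\begin{bmatrix}0&\operatorname{div}_x\\-\nabla_x&0\end{bmatrix}.
$$

The operator $DB$ is bisectorial on $L^2(\mathbb R^n;V)$ and has a bounded holomorphic functional calculus on $\overline{\mathsf R(DB)}=\overline{\mathsf R(D)}$; see [AKMc, AA]. Let $E^\pm$ be its spectral projections for the right and left half-planes, extended by zero on $\mathsf N(DB)$. Let $\Lambda=DB(E^+-E^-)$. The maximal regularity operators are

$$
T^+g(t)=\int_{-\infty}^t\Lambda e^{-(t-t')\Lambda}E^+g(t')\,dt',\qquad
T^-g(t)=\int_t^\infty\Lambda e^{-(t'-t)\Lambda}E^-g(t')\,dt'.
$$

Precisely, they are the Fourier multipliers in $t$ with the bounded symbols $\Lambda(\Lambda\pm i\tau)^{-1}E^\pm$. They are therefore bounded on $L^2(\mathbb R^{1+n};V)$. They act on $V$-valued functions on $\mathbb R^{1+n}_+$ by zero extension and restriction.

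Write $\langle h\rangle_{s,E}=(|E|^{-1}\int_E|h|^s)^{1/s}$, and write $\operatorname{av}_Eh$ for the mean. Fix a dyadic system $\mathcal D$ in $\mathbb R^n$ in which any two cubes have a common ancestor. For any cube $K$, let $\mathcal D_i(K)$ be its partition into cubes of side $2^{-i}\ell(K)$. Let $Q^{(j)}$ be the $j$th ancestor of $Q\in\mathcal D$.

With $W_Q=(\ell(Q)/2,\ell(Q))\times Q$ and $g_Q=\langle g\rangle_{q,W_Q}$, define

$$
N_qg(x)=\sup_{Q\ni x}g_Q,\qquad
C_qg(x)=\sup_{Q\ni x}\frac1{|Q|}\sum_{R\subset Q}|W_R|\,g_R ,
$$

where all cubes are dyadic. The spaces $X^p_q$ and $Z^p_q$ have the (quasi-)norms $\|N_qg\|_p$ and $\|C_qg\|_p$. For $1<p,q<\infty$, the following facts are proved in [HR13]:

- these norms are equivalent to their non-dyadic versions;
- compactly supported $L^q$ functions are dense in $Z^p_q$;
- $(Z^p_q)^*=X^{p'}_{q'}$ under the $L^2$ pairing.

### Previous results

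Auscher and Axelsson [AA] proved that $T^+\mathcal E$ is bounded on $X^2_2$ when the multiplier $\mathcal E$ satisfies a Carleson condition.

Hytönen and Rosén [HR23, Theorem 5.1] proved, for $1<p,q<\infty$, that upward causal Calderón–Zygmund operators are bounded on $X^p_q$ and downward ones on $Z^p_q$. This applies to $T^\pm$ when pointwise kernel estimates hold, which can fail for $n\ge2$. Their first open problem [HR23, §6.1] asks for the same estimates for general $T^\pm$, "with $p=q=2$ at least".

Recently, Auscher, Hou, Lorist and Rosén [AHLR] replaced pointwise bounds by mixed-norm off-diagonal bounds. They obtain estimates in weighted, Whitney-averaged tent spaces that are optimal for their class of operators. Their applications include Calderón–Zygmund operators, parabolic problems and the maximal regularity operators of $DB$.

For the operator-valued kernels of $T^\pm$, off-diagonal bounds take the form

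$$
\|1_FK(t,t')1_E\|_{L^u\to L^v}\lesssim\big(|t-t'|+\operatorname{dist}(E,F)\big)^{-1-n(1/u-1/v)}. \tag{1}
$$

This decay cannot be improved even for the Laplacian. The exponent $v$ is limited by the local integrability of gradients of solutions. By Meyers' example [Me], no $v>2$ works for all real symmetric coefficients when $n\ge2$.

Proposition 9 below shows that $L^2$ boundedness and (1) with $v<n$ imply no $X^p_q$ estimate at all. So these bounds cannot settle the question for $n\ge3$. This comparison is with the hypotheses of the off-diagonal method, not with the individual parameter ranges in [AHLR]. I claim no novelty for cases within reach of that method, in particular for $n\le2$.

### New results

Let $p_+(A)$ be the supremum of the $s\in[2,\infty)$ for which

$$
\langle u\rangle_{s,\mathbf K}\lesssim\langle u\rangle_{2,2\mathbf K}
$$

holds for all cubes $\mathbf K\subset\mathbb R^{1+n}$ and all $A$-solutions in $2\mathbf K$. Put $p_-(A)=p_+(A^*)'$.

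Say that $A$ has property $(H_\alpha)$, where $0<\alpha\le1$, if these solutions satisfy

$$
|u(X)-u(Y)|\lesssim(|X-Y|/\ell(\mathbf K))^\alpha\langle u\rangle_{2,2\mathbf K},\qquad X,Y\in\mathbf K.
$$

This implies $p_+(A)=\infty$. By the De Giorgi–Nash theorem, every real scalar $A$ has $(H_\alpha)$ for some $\alpha$. So does every $A$ when $n\le2$. For $n\ge3$ one always has

$$
p_-(A)<\frac{2n}{n+2},\qquad p_+(A)>\frac{2n}{n-2}. \tag{2}
$$

The last two facts are recalled after Lemma 5.

**Theorem 1.** *Let $q=2$, or more generally let $1<q<\infty$ be such that $T^+$ and $T^-$ are bounded on $L^q(\mathbb R^{1+n}_+)$.*

*(a) If $p_-(A)<p<p_+(A)$, then*

$$
\|N_q(T^+g)\|_p\lesssim\|N_qg\|_p,\qquad \|C_q(T^-g)\|_p\lesssim\|C_qg\|_p .
$$

*This includes $p=q=2$ for every $A$ and $n$. It includes all $1<p<\infty$ for real scalar $A$.*

*(b) If $A$ has $(H_\alpha)$, the first estimate also holds for $p=\infty$. If $A^*$ has $(H_\alpha)$, it also holds for $n/(n+\alpha)<p\le1$.*

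In particular, $T^+\mathcal E$ is bounded on $X^2_2$ for every bounded multiplier $\mathcal E$.

**Theorem 2 (sharpness).** *Let $1<p,q<\infty$.*

*(a) If $n\ge3$ and $p\notin[\frac{2n}{n+2},\frac{2n}{n-2}]$, there is a complex scalar $A$ for which $T^+$ is unbounded on $X^p_2$ and $T^-$ is unbounded on $Z^p_2$.*

*(b) For any $A$, the two estimates in Theorem 1(a) imply that $T^\pm$ are bounded on $L^q$.*

Thus the hypothesis on $q$ is necessary, and the range of $p$ valid for all coefficients is exact. I do not prove that $(p_-(A),p_+(A))$ is the exact range for each individual $A$.

For $Q\in\mathcal D$ put

$$
\mathbf Q=(-\ell(Q)/2,\ell(Q)/2)\times Q,\qquad [u]_Q=\langle\nabla u\rangle_{2,3\mathbf Q}.
$$

The information that goes beyond off-diagonal decay is the following.

**Theorem 3.** *For each $\varepsilon>0$ there are a family $\mathcal B\subset\mathcal D$ and a constant $C=C(\varepsilon,n,m,\kappa,\|A\|_\infty)$ with these properties.*

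*(i) For every $Q_0\in\mathcal D$, we have $\sum_{R\in\mathcal B,\,R\subset Q_0}|R|\le C|Q_0|$.*

*(ii) Let $Q\in\mathcal D_j(P)$, where $P\in\mathcal D$, and suppose that no $R\in\mathcal B$ satisfies $Q\subsetneq R\subset P$. Then $[u]_Q\le C2^{\varepsilon j}[u]_P$ for every $A$-solution $u$ in $3\mathbf P$.*

It is essential that $\mathcal B$ does not depend on $u$, because $T^+g$ produces a different solution at every location and scale.

## 2. Reduction to estimates for solutions

For $F\in L^2(\mathbb R^{1+n};V)$, let $\Pi_AF$ be the unique gradient $\nabla u\in L^2$ with $\operatorname{div}(A\nabla u-F)=0$. By the Lax–Milgram lemma, $\Pi_A$ is bounded on $L^2$, and $\Pi_A^*=\Pi_{A^*}$.

**Lemma 4.** *We have $T^++T^-=M_1\Pi_AM_2+M_3$, where the $M_i$ are bounded $t$-independent matrices and $M_1,M_2$ have bounded inverses.*

*Proof.* Let $f=(T^++T^-)g$. The two symbols add up to $DB(DB+i\tau)^{-1}$. Hence $\partial_tf+Dw=0$, where $w=B(f-g)$. Also $\operatorname{curl}_xf_\parallel=0$, because $f(t)\in\overline{\mathsf R(D)}$.

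These equations say that $(f_\perp,w_\parallel)$ is divergence free and that $(w_\perp,f_\parallel)$ is curl free. Write $(w_\perp,f_\parallel)=\nabla u$. The definition of $B$ gives $A((B\xi)_\perp,\xi_\parallel)=(\xi_\perp,(B\xi)_\parallel)$. With $\xi=f-g$, this reads

$$
A\nabla u-M_2g=(f_\perp,w_\parallel),\qquad M_2=\begin{bmatrix}-I&b\\0&d\end{bmatrix}.
$$

So $\nabla u=\Pi_AM_2g$, and

$$
f=\begin{bmatrix}a&b\\0&I\end{bmatrix}\nabla u-\big((M_2g)_\perp,0\big).
$$

The blocks $a$ and $d$ have bounded inverses by accretivity. ∎

Let $g^{<t}=g1_{(-\infty,t)\times\mathbb R^n}$. Under the hypothesis of Theorem 1, the operator $S=T^+$ has the following properties, for $g\in L^2$ with bounded support.

**(S1)** $S$ and $\Pi_A$ are bounded on $L^2$ and $L^q$, and $Sg=S(g^{<t})$ below height $t$.

**(S2)** $S(g^{<t})=M\Pi_AM'g^{<t}$ above height $t$, for fixed bounded $t$-independent matrices $M,M'$.

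**(S3)** There are uniformly bounded operators $U_\eta$ on $L^2(\mathbb R^n)$, tending strongly to $I$ as $\eta\downarrow0$, such that $U_\eta[(Sg)(t)]=(Sg^{<t})(t+\eta)$ for almost every $t$.

Indeed, translation invariance in $t$ extends the $L^q$ bounds for $T^\pm$ to $\mathbb R^{1+n}$. Lemma 4 and causality then give (S1) and (S2). For (S3), take $U_\eta=e^{-\eta\Lambda}$. Both sides equal

$$
\int_{-\infty}^t\Lambda e^{-(t+\eta-t')\Lambda}E^+g(t')\,dt'.
$$

Here $Sg^{<t}$ is continuous above height $t$, with values in $L^2(\mathbb R^n)$.

Taking adjoints in Lemma 4 shows in the same way that $S=(T^-)^*$ satisfies (S1)–(S3), with $(A,q)$ replaced by $(A^*,q')$ and $U_\eta=(e^{-\eta\Lambda})^*$.

We next record standard interior estimates; compare [AAAHK].

**Lemma 5.** *Let $u$ be an $A$-solution in a cube $\mathbf K$. Fix $0<\theta<1$ and write $\theta\mathbf K=I\times K$.*

*(i) If $2\le s<p_+(A)$, or if $s=2$, then*
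$$\sup_{t\in I}\langle u(t)-\operatorname{av}_{\mathbf K}u\rangle_{s,K}\lesssim\ell(\mathbf K)\langle\nabla u\rangle_{2,\mathbf K}.$$

*(ii) If $1<s<\infty$ and $\Pi_A$ is bounded on $L^s$, then*
$$\sup_{t\in I}\langle\nabla u(t)\rangle_{s,K}\lesssim\langle\nabla u\rangle_{2,\mathbf K}.$$

*Proof.* Normalize so that $\ell(\mathbf K)=1$ and $\operatorname{av}_{\mathbf K}u=0$. We first prove the estimates with $L^s$ norms over interior cubes in place of slices. For (i), use the definition of $p_+$, a covering and Poincaré's inequality. For (ii), only $s>2$ needs proof.

Let $\chi\in C_c^\infty(\mathbf K)$. The function $h=\nabla\chi\cdot A\nabla u$ has mean zero, and

$$
\nabla(\chi u)=\Pi_A\big(A(\nabla\chi\otimes u)+\nabla\Delta^{-1}h\big).
$$

Suppose $2\le s_0\le s_1\le s$ and $1/s_0-1/s_1<1/(n+1)$. By the Sobolev and Young inequalities, the argument of $\Pi_A$ is bounded in $L^2\cap L^{s_1}$ by a local $W^{1,s_0}$ norm of $u$. At infinity we use $\nabla\Delta^{-1}h=O(|X|^{-n-1})$. By interpolation, $\Pi_A$ is bounded on $L^{s_1}$. Finitely many such steps lead from $2$ to $s$.

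Since $A$ is independent of $t$, difference quotients and Caccioppoli's inequality show that $\partial_tu$ is a solution. Its interior $W^{1,2}$ norms are bounded by $C\|\nabla u\|_{L^2(\mathbf K)}$. Apply the estimates just proved to both $u$ and $\partial_tu$, and use $W^{1,s}(I;L^s)\subset C(\bar I;L^s)$. ∎

By Meyers' theorem [Me], $\Pi_A$ is bounded on $L^{s_0}$ for some $s_0>2$. His Neumann series proof applies here, since $\|I-\lambda A\|_\infty<1$ for small $\lambda>0$. For $n\ge3$, Lemma 5, Sobolev's inequality on the $n$-dimensional slices and Caccioppoli's inequality now give (2). For $n\le2$, Lemma 5(ii) and Morrey's growth criterion give $(H_\alpha)$ with $\alpha=1-n/s_0$.

**Lemma 6.** *The estimate*

$$
\Big(2^{-in}\sum_{Q\in\mathcal D_i(R)}[u]_Q^s\Big)^{1/s}\lesssim2^{i\sigma}[u]_R \tag{3}
$$

*holds for all $R\in\mathcal D$, all $i\ge0$ and all $A$-solutions in $3\mathbf R$, in each of these cases:*

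*(i) $2\le s<\infty$, $\Pi_A$ is bounded on $L^s$, and $\sigma=0$;*

*(ii) $2\le s<p_+(A)$, with some $\sigma=\sigma(s)\in[0,1)$;*

*(iii) $A$ has $(H_\alpha)$, $s=\infty$ and $\sigma=1-\alpha$.*

*Proof.* We may assume $i\ge3$, so that $6\mathbf Q\subset2\mathbf R$. The cubes $6Q$ have bounded overlap. Hence, for $w\ge0$,

$$
2^{-in}\sum_{Q\in\mathcal D_i(R)}\operatorname{av}_{6\mathbf Q}w\lesssim\sup_{|t|<\ell(R)}\operatorname{av}_{2R}w(t). \tag{4}
$$

Taking $w=|\nabla u|^s$ and using Lemma 5(ii) proves (i).

For (ii), choose $s<s_1<p_+(A)$. Caccioppoli's inequality gives

$$
[u]_Q\lesssim\ell(Q)^{-1}\langle u-\operatorname{av}_{3\mathbf R}u\rangle_{s_1,6\mathbf Q}.
$$

By (4) and Lemma 5(i), estimate (3) holds for $s_1$ with $\sigma=1$. By (i), it holds for the exponent $2$ with $\sigma=0$. Hölder's inequality gives (ii).

For (iii), use $[u]_Q\lesssim\ell(Q)^{-1}\operatorname{osc}_{6\mathbf Q}u$, together with $(H_\alpha)$ and Poincaré's inequality. ∎

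## 3. Proof of Theorem 3

We use the subadditive energies of homogenization theory [DM], in the doubled-variable form for non-symmetric coefficients of [AKM, Chapter 10]. We combine them with the compactness method of Avellaneda and Lin [AL]. No periodicity or randomness is needed, because the defects in subadditivity telescope.

In this section, $c$ and $C$ depend only on $n,m,\kappa,\|A\|_\infty$.

### A monotone quantity

On $V\oplus V$, define pointwise

$$
J(\xi,\xi')=(\xi+\xi',\,A\xi-A^*\xi'),\qquad J'(\xi,\xi')=(A\xi+A^*\xi',\,\xi-\xi').
$$

Since $A+A^*\ge2\kappa$, the matrix $J$ has a bounded inverse. Put $\mathbb A=J'J^{-1}$. Expanding gives

$$
\langle J'(\xi,\xi'),J(\xi,\xi')\rangle=2\operatorname{Re}\langle A\xi,\xi\rangle+2\operatorname{Re}\langle A\xi',\xi'\rangle .
$$

Therefore

$$
\mathbb A=\mathbb A^*,\qquad c\le\mathbb A\le C,\qquad \mathbb A(\xi,A\xi)=(A\xi,\xi). \tag{5}
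$$

For a cube $\mathbf K\subset\mathbb R^{1+n}$, consider the closed subspace

$$
\mathcal V(\mathbf K)=\nabla W^{1,2}_0(\mathbf K)\times\big(\nabla W^{1,2}(\mathbf K)\big)^\perp\subset L^2(\mathbf K;V\oplus V).
$$

Its elements have mean zero. If $\mathbf K'\subset\mathbf K$, extension by zero maps $\mathcal V(\mathbf K')$ into $\mathcal V(\mathbf K)$.

For $e\in V\oplus V$, let $Y_{\mathbf K}e$ minimize $\int_{\mathbf K}\langle\mathbb Ay,y\rangle$ over $y\in e+\mathcal V(\mathbf K)$. The minimizer is linear in $e$, so $Y_{\mathbf K}$ is a matrix-valued function. It is characterized by $\mathbb AY_{\mathbf K}e\perp\mathcal V(\mathbf K)$. In particular:

- $Y_{\mathbf K}e$ is a pair (gradient, divergence-free field);
- $\mathbb AY_{\mathbf K}e$ is a pair (divergence-free field, gradient).

Define

$$
\mathbb A_{\mathbf K}=\operatorname{av}_{\mathbf K}(\mathbb AY_{\mathbf K})=\operatorname{av}_{\mathbf K}(Y_{\mathbf K}^*\mathbb AY_{\mathbf K}).
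$$

The two expressions agree by orthogonality. Jensen's inequality and the competitor $y=e$ give $c\le\mathbb A_{\mathbf K}\le C$.

Let $Y^{(k)}$ and $\mathbb A^{(k)}$ be the functions on $\mathbf K$ that equal $Y_{\mathbf K'}$ and $\mathbb A_{\mathbf K'}$ on each $\mathbf K'\in\mathcal D_k(\mathbf K)$. Since $(Y^{(k)}-Y_{\mathbf K})e\in\mathcal V(\mathbf K)$, orthogonality gives

$$
\Gamma:=\operatorname{av}_{\mathbf K}\mathbb A^{(k)}-\mathbb A_{\mathbf K}
=\operatorname{av}_{\mathbf K}\big[(Y^{(k)}-Y_{\mathbf K})^*\mathbb A(Y^{(k)}-Y_{\mathbf K})\big]\ge0 .
$$

Put $\Phi(H)=\operatorname{tr}(H+H^2)$ and

$$
\delta_k(\mathbf K)=\operatorname{av}_{\mathbf K}\Phi(\mathbb A^{(k)})-\Phi(\mathbb A_{\mathbf K}).
$$

Using Hilbert–Schmidt norms and $\operatorname{tr}(\mathbb A_{\mathbf K}\Gamma)\ge0$, we get

$$
\begin{aligned}
\delta_k(\mathbf K)&=\operatorname{tr}\Gamma+2\operatorname{tr}(\mathbb A_{\mathbf K}\Gamma)+\operatorname{av}_{\mathbf K}|\mathbb A^{(k)}-\mathbb A_{\mathbf K}|^2\\
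&\ge c\operatorname{av}_{\mathbf K}|Y^{(k)}-Y_{\mathbf K}|^2+\operatorname{av}_{\mathbf K}|\mathbb A^{(k)}-\mathbb A_{\mathbf K}|^2 .
\end{aligned} \tag{6}
$$

### The packing condition

Let $\phi_i=\operatorname{av}_{\mathbf K}\Phi(\mathbb A^{(i)})\in[0,C]$. The mean of $\delta_k(\mathbf K')$ over $\mathbf K'\in\mathcal D_i(\mathbf K)$ is $\phi_{i+k}-\phi_i$. The sum of these means over $i\ge0$ is at most $Ck$.

Since $A$ is independent of $t$, the number $\delta_k(I\times K)$ depends only on $K$. Call it $\delta_k(K)$. For every cube $K\subset\mathbb R^n$ we thus have

$$
\sum_{i\ge0}\ \sum_{K'\in\mathcal D_i(K)}\delta_k(K')|K'|\le Ck|K|. \tag{7}
$$

If $Q\in\mathcal D_i(Q_0)$, then $3Q\in\mathcal D_i(3Q')$ for one of the $3^n$ dyadic cubes $Q'\subset3Q_0$ of side $\ell(Q_0)$. This is the three lattice observation of [LN]. To check it in one coordinate, rescale so that $Q_0=[0,2^i)$ and $3Q=[l,l+3)$. Then take $3Q'=[2^il',2^i(l'+3))$, with $l'\in\{-2,-1,0\}$ and $2^il'\equiv l\pmod 3$.

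It follows from (7) that the family $\mathcal B_k=\{Q\in\mathcal D:\delta_k(3Q)>1/k\}$ satisfies

$$
\sum_{Q\in\mathcal B_k,\ Q\subset Q_0}|Q|\le Ck^2|Q_0|. \tag{8}
$$

### Regularity on the other cubes

**Lemma 7.** *There is $C_0=C_0(n,m,\kappa,\|A\|_\infty)$ with the following property. For each $i\ge3$ there is $k$, depending only on $i$ and the same constants, such that*

$$
[u]_Q\le C_0[u]_P
$$

*whenever $P\notin\mathcal B_k$, $Q\in\mathcal D_i(P)$, and $u$ is an $A$-solution in $3\mathbf P$.*

*Proof.* We specify $C_0$ at the end. Suppose that the claim fails for some $i$. Translate and rescale $P$ to a fixed unit cube, and put $\mathbf K=3\mathbf P$. Along a sequence $k\to\infty$, we obtain coefficients $A_k$ with the same ellipticity bounds, a fixed $Q\in\mathcal D_i(P)$, and $A_k$-solutions $u_k$ such that

$$
\delta_k(\mathbf K)\le1/k,\qquad \operatorname{av}_{\mathbf K}u_k=0,\qquad [u_k]_P=1,\qquad [u_k]_Q>C_0 .
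$$

Here and below, the objects defined above are formed from $A_k$, and we suppress this dependence.

Pass to a subsequence along which $u_k\to u$ weakly in $W^{1,2}(\mathbf K)$ and strongly in $L^2(\mathbf K)$. We may also assume that $A_k\nabla u_k\rightharpoonup F$ in $L^2$ and $\mathbb A_{\mathbf K}\to\mathbb A_\infty$. The matrix $\mathbb A_\infty$ is constant and Hermitian, with $\mathbb A_\infty\ge c$.

The functions $Y^{(k)}-I$ and $\mathbb AY^{(k)}-\mathbb A^{(k)}$ are bounded in $L^2$ and have mean zero on every cube of $\mathcal D_k(\mathbf K)$. So they tend weakly to zero. By (6),

$$
Y_{\mathbf K}e\rightharpoonup e,\qquad \mathbb AY_{\mathbf K}e\rightharpoonup\mathbb A_\infty e .
$$

By (5), we have the pointwise identity

$$
\big\langle(A_k\nabla u_k,\nabla u_k),\,Y_{\mathbf K}e\big\rangle=\big\langle(\nabla u_k,A_k\nabla u_k),\,\mathbb AY_{\mathbf K}e\big\rangle .
$$

Each of the four products pairs a gradient with a divergence-free field. By the Murat–Tartar div–curl lemma [Mu], such products of weakly convergent $L^2$ sequences converge in distributions to the products of the limits. Since $e$ is arbitrary,

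$$
\mathbb A_\infty(\nabla u,F)=(F,\nabla u),\qquad \operatorname{div}F=0. \tag{9}
$$

The first equation implies

$$
2\operatorname{Re}\langle F,\nabla u\rangle\ge c(|\nabla u|^2+|F|^2).
$$

Testing the second with $\chi^2u$, for a real cutoff $\chi$, therefore gives

$$
\int\chi^2|\nabla u|^2\le C\int|\nabla\chi|^2|u|^2 .
$$

System (9) is linear with constant coefficients. So the same inequality holds for all derivatives of mollifications of $u$. Iteration and Sobolev embedding yield $\|\nabla u\|_{L^\infty(2\mathbf P)}\le C$.

Finally, $6\mathbf Q\subset2\mathbf P$. Caccioppoli's inequality for $u_k$ and strong $L^2$ convergence give

$$
\limsup_k\,[u_k]_Q\le C\ell(Q)^{-1}\langle u-\operatorname{av}_{6\mathbf Q}u\rangle_{2,6\mathbf Q}\le C_1,
$$

where $C_1$ is independent of $i$ and $C_0$. Taking $C_0=C_1+1$ gives a contradiction. ∎

To prove Theorem 3, choose $i\ge3$ with $C_0\le2^{\varepsilon i}$. Take the corresponding $k$ and set $\mathcal B=\mathcal B_k$. Part (i) is (8).

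For (ii), apply Lemma 7 a total of $\lfloor j/i\rfloor$ times along the chain from $P$ to $Q$. Fewer than $i$ generations remain, and they cost at most the factor $2^{i(n+1)/2}$. ∎

## 4. Proof of Theorem 1

We prove the $X^p_q$ estimate for any $S$ satisfying (S1)–(S3), with $p$ as in (a) or (b). Let $g$ be bounded with compact support in $\mathbb R^{1+n}_+$. We split $Sg$ into a local part and annular tails, as is usual in tent space theory; compare [AHLR]. The new step is the summation of the tails using Theorem 3.

### Choice of exponents

Choose $s$ and $\sigma$ as follows.

- If $p\le\max(2,q)$, take $s=\max(2,q)$ and $\sigma=0$.
- Otherwise take $s=p$, and take $\sigma<1$ from Lemma 6(ii) or (iii).

Then (3) holds for $A$, and $s\ge\max(p,q)$.

Next choose $r<p$ and $\gamma>0$.

- If $p>2$, take $r=2$ and $\gamma=1$.
- If $p_-(A)<p\le2$, take $r\in(p_-(A),p)$. Then $2<r'<p_+(A^*)$. Put $\gamma=1-\sigma^*$, where $\sigma^*<1$ is the exponent in (3) for $A^*$ and $r'$.
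- If $p\le1$ as in (b), take $r\in(n/(n+\alpha),p)$ and $\gamma=\alpha-n(1/r-1)$.

In every case $\gamma>\sigma$, since either $\sigma=0$ or $\gamma=1$.

Let $\mathcal M$ be the uncentred Hardy–Littlewood maximal operator on $\mathbb R^n$, and put

$$
G=\big(\mathcal M((N_qg)^r)\big)^{1/r}.
$$

Since $r<p$, we have $\|G\|_p\lesssim\|N_qg\|_p$.

### Sources in a thin layer

**Lemma 8.** *Let $R\in\mathcal D$ and $j\ge0$. Suppose that $|h|\le|g|$ and that $h$ vanishes outside $(0,2^{-j}\ell(R))\times R$. Then*

$$
\|\Pi_AM'h\|_{L^2(\mathbb R^{1+n}\setminus3\mathbf R)}\lesssim2^{-j\gamma}|\mathbf R|^{1/2}\langle N_qg\rangle_{r,R}.
$$

*Proof.* Let $\varphi$ vanish on $3\mathbf R$, with $\|\varphi\|_2=1$, and put $\nabla v=\Pi_{A^*}\varphi$. Then $v$ is an $A^*$-solution in $3\mathbf R$, and $[v]_R\lesssim|\mathbf R|^{-1/2}$.

Since $\Pi_{A^*}$ is bounded on $L^{q'}$, Lemma 5(ii) gives $\langle\nabla v\rangle_{q',W_Q}\lesssim[v]_Q$ for dyadic $Q\subset R$. Hence

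$$
|\langle\Pi_AM'h,\varphi\rangle|=|\langle M'h,\nabla v\rangle|
\lesssim|\mathbf R|\sum_{i\ge j}2^{-i}\Big(2^{-in}\sum_{Q\in\mathcal D_i(R)}g_Q[v]_Q\Big).
$$

We claim that the bracket is at most $C2^{i(1-\gamma)}\langle N_qg\rangle_{r,R}[v]_R$. For $r>1$, this follows from Hölder's inequality, (3) for $A^*$, and $g_Q\le\inf_QN_qg$. For $r<1$, use Lemma 6(iii) for $A^*$ together with

$$
2^{-in}\sum_Qg_Q\le2^{-in}\Big(\sum_Qg_Q^r\Big)^{1/r}\le2^{in(1/r-1)}\langle N_qg\rangle_{r,R}.
$$

Summing over $i\ge j$ and taking the supremum over $\varphi$ proves the lemma. ∎

### Decomposition and the local term

For $P\in\mathcal D$ and $j\ge0$, put

$$
h_{P,j}=g\,1_{(0,2^{-j}\ell(P))\times(5P^{(1)}\setminus5P)}.
$$

Fix $Q\in\mathcal D$ and let $\ell=\ell(Q)$. By (S1), on $W_Q$ we have the finite decomposition

$$
Sg=S(g1_{(0,\ell)\times5Q})+\sum_{j\ge0}Sh_{Q^{(j)},j}. \tag{10}
$$

We claim that the first term has $L^q$ average over $W_Q$ at most $C\inf_QG$. Split its source at height $\ell/8$.

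The upper part consists of boundedly many regions $W_R$, with $R\subset5Q$ and $\ell/4\le\ell(R)\le\ell$. Each has $g_R\lesssim\inf_QG$. So the $L^q$ boundedness of $S$ handles this part.

The lower part $h$ is supported in $40^n$ boxes $(0,\ell(R))\times R$ with $\ell(R)=\ell/8$. Lemma 8 with $j=0$ gives

$$
\|\Pi_AM'h\|_{L^2(\{t>\ell/4\})}\lesssim|\mathbf Q|^{1/2}\inf_QG .
$$

In $\{t>\ell/4\}$, the field $\Pi_AM'h$ is the gradient of a solution. The region $W_Q$ is a union of $2^n$ cubes whose doubles lie in this set. Lemma 5(ii) and (S2) now prove the claim.

### The tails

Fix $j\ge0$. For $P\in\mathcal D$, let $\ell=2^{-j}\ell(P)$ and $I=(\ell/2,\ell)$. For $t\in I$, define

$$
\nabla u^t=\Pi_AM'(h_{P,j}^{<t}).
$$

This field depends continuously on $t$ in $L^2$, and each $u^t$ is an $A$-solution in $3\mathbf P$. For dyadic $R\subset P$, set

$$
c_P(R)=\Big(\frac1{|I|}\int_I[u^t]_R^s\,dt\Big)^{1/s},
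$$

with a supremum if $s=\infty$. Taking the $L^s$ average in $t$ shows that (3) and Theorem 3(ii) remain true with $c_P(\cdot)$ in place of $[u]_{(\cdot)}$.

The set $5P^{(1)}\setminus5P$ is a union of at most $10^n$ dyadic cubes $R$ of side $\ell(P)$. For each of them, $3\mathbf R$ and $3\mathbf P$ have disjoint interiors. Lemma 8 therefore gives

$$
c_P(P)\lesssim2^{-j\gamma}\inf_PG. \tag{11}
$$

Now let $Q\in\mathcal D_j(P)$ and $0<\eta<\ell/4$. Use (S3), (S2) and Lemma 5(ii), the last with $\mathbf K=3\mathbf Q$ and $\theta=5/6$. For almost every $t\in I$, we get

$$
\big\langle U_\eta[(Sh_{P,j})(t)]\big\rangle_{q,Q}\lesssim\langle\nabla u^t(t+\eta)\rangle_{q,Q}\lesssim[u^t]_Q .
$$

Take the $L^q$ average over $I$ and use $q\le s$. As $\eta\to0$, we have $U_\eta Sh_{P,j}\to Sh_{P,j}$ in $L^2$. Fatou's lemma along a subsequence gives $(Sh_{P,j})_Q\lesssim c_P(Q)$.

Together with (10), this proves

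$$
N_q(Sg)\lesssim G+\sum_{j\ge0}H_j,\qquad H_j(x)=\sup_{Q\ni x}c_{Q^{(j)}}(Q), \tag{12}
$$

where the numbers $c_P$ in $H_j$ are formed with that value of $j$.

If $p=\infty$, then (3) and (11) give $H_j\lesssim2^{-j(\gamma-\sigma)}G$, and the estimate follows.

### Summation using the Carleson family

Let $p<\infty$. Put $\varepsilon=(\gamma-\sigma)/2$ and take $\mathcal B$ from Theorem 3. Fix $j$, and consider $Q$ with $P=Q^{(j)}$.

Suppose first that no $R\in\mathcal B$ satisfies $Q\subsetneq R\subset P$. Then Theorem 3 and (11) give

$$
c_P(Q)\lesssim2^{j(\varepsilon-\gamma)}\inf_QG\le2^{-j\varepsilon}\inf_QG .
$$

Otherwise, let $R$ be the largest such cube. Then $P=R^{(i)}$ for some $0\le i<j$. Theorem 3 applies to the pair $R\subset P$, so

$$
c_P(R)\lesssim2^{j(\varepsilon-\gamma)}\inf_RG .
$$

Since $p\le s$, estimate (3) gives, for each pair $(R,P)$ arising in this way,

$$
\sum_{Q\in\mathcal D_{j-i}(R)}|Q|\,c_P(Q)^p\lesssim|R|\big(2^{j\sigma}c_P(R)\big)^p\lesssim2^{-j\varepsilon p}|R|\inf_RG^p .
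$$

Each $R\in\mathcal B$ occurs with at most $j$ cubes $P$. Bounding the supremum in the second case by a sum, we obtain

$$
\int H_j^p\lesssim2^{-j\varepsilon p}\Big(\int G^p+j\sum_{R\in\mathcal B}|R|\inf_RG^p\Big).
$$

For $\lambda>0$, apply Theorem 3(i) to the maximal dyadic cubes contained in $\{G^p>\lambda\}$. This shows that the measures of the cubes $R\in\mathcal B$ with $\inf_RG^p>\lambda$ add up to at most $C|\{G^p>\lambda\}|$. Integrating in $\lambda$ bounds the last sum by $C\int G^p$. Hence

$$
\|H_j\|_p\lesssim(1+j)^{1/p}2^{-j\varepsilon}\|G\|_p .
$$

Summing in (12), with $p$th powers if $p<1$, gives

$$
\|N_q(Sg)\|_p\lesssim\|N_qg\|_p. \tag{13}
$$

### Extension and duality

By $L^q$ continuity and Fatou's lemma, (13) holds for all compactly supported $g\in L^q$.

Let $g\in X^p_q$ be arbitrary. By (13), the finite sums $\sum_Q\pm S(g1_{W_Q})$ are uniformly bounded in $L^q(W_R)$ for each fixed $R$. Since $L^q$ is reflexive, the Orlicz–Pettis theorem shows that $\sum_QS(g1_{W_Q})$ converges unconditionally in $L^q_{\rm loc}$. This series defines $Sg$, consistently with the definition on $L^q$, and Fatou's lemma preserves (13). Taking $S=T^+$ proves all assertions about $T^+$.

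The condition $p_-(A)<p<p_+(A)$ is equivalent to $p_-(A^*)<p'<p_+(A^*)$. So (13) also shows that $(T^-)^*$ is bounded on $X^{p'}_{q'}$.

Let $g\in L^q$ have compact support, and let $\Omega$ be a finite union of Whitney regions. For $f\in X^{p'}_{q'}$,

$$
|\langle1_\Omega T^-g,f\rangle|=|\langle g,(T^-)^*(1_\Omega f)\rangle|\lesssim\|g\|_{Z^p_q}\|f\|_{X^{p'}_{q'}} .
$$

Duality gives $\|1_\Omega T^-g\|_{Z^p_q}\lesssim\|g\|_{Z^p_q}$. Monotone convergence in $\Omega$, followed by density, completes the proof of Theorem 1. ∎

**Remark.** Decomposition (10) also recovers [HR23, Theorem 5.1]. Suppose that $S$ is upward causal, is bounded on $L^q$, and has a kernel of size $O(|X-Y|^{-n-1})$. On $W_Q$, with $P=Q^{(j)}$, we then have

$$
|Sh_{P,j}|\lesssim|\mathbf P|^{-1}\|h_{P,j}\|_1\lesssim2^{-j}\inf_Q\mathcal M(N_qg).
$$

The local term is handled by the same splitting at height $\ell/8$. Hence $N_q(Sg)\lesssim\mathcal M(N_qg)$.

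## 5. Sharpness

### Proof of Theorem 2(a)

We use coefficients of the type found by Frehse [F], which were applied to semigroup bounds in [HMM].

Let $p_0=\min(p,p')$, so that $p_0<2n/(n+2)$. Choose $0<\beta<(n-2)/2$ with $p_0(n-\beta)<n$. Put $\mu=-\beta+i$. The number $\mu(\mu+n-2)/(n-1)$ has positive imaginary part, so it has a square root $\zeta$ with $\operatorname{Re}\zeta>0$.

Write $x=r\omega$ with $|\omega|=1$, and let $e_0$ be the unit vector in the $t$-direction. Define $A(x)$ to be $\zeta^{-1}$ on $\operatorname{span}\{e_0,\omega\}$ and $\zeta$ on its orthogonal complement. Then $A$ is bounded and accretive, and $A^*=\bar A$.

**A slowly decaying solution.** Since $\Delta_{S^{n-1}}\omega_1=-(n-1)\omega_1$, for $r>0$ we have

$$
\operatorname{div}A\nabla\big(r^\mu\omega_1w(t,r)\big)=\zeta^{-1}r^\mu\omega_1\Big(w_{tt}+w_{rr}+\frac{n-1+2\mu}{r}w_r\Big).
$$

With $\rho=(t^2+r^2)^{1/2}$, it follows that

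$$
v=r^\mu\omega_1\,\rho^{-(n-1+2\mu)}
$$

solves the equation for $r>0$.

Near the $t$-axis and away from the origin, $|\nabla v|\lesssim r^{-\beta-1}$. This is locally square integrable because $2\beta+2<n$. Cutting off at $r\approx\eta$ in the weak formulation produces an error $O(\eta^{n-2-\beta})$. So $v$ is an $A$-solution in $\mathbb R^{1+n}\setminus\{0\}$.

The function $v$ is homogeneous of degree $1-n-\mu$. Since $2\beta<n-1$, we have $\nabla v\in L^2(\{\rho>1\})$. Euler's identity gives $|\nabla v|\gtrsim|v|/\rho$. Hence

$$
|\nabla v(t,x)|\gtrsim|x|^{\beta-n}\qquad\text{for }|t|\le4,\ |x|\ge1,\ \omega_1\ge\tfrac12 . \tag{14}
$$

Let $\chi(\rho)$ be smooth, equal to $0$ near the origin and to $1$ for $\rho\ge1/4$. Then

$$
\operatorname{div}A\nabla(\chi v)=\operatorname{div}(vA\nabla\chi)+h,\qquad h=\nabla\chi\cdot A\nabla v .
$$

The function $h\in L^2$ is supported in $\{\rho\le1/4\}$ and is odd in $x_1$. Its primitive in $x_1$ is therefore an $L^2$ function supported in the same ball. Thus $\nabla(\chi v)=\Pi_AF$ for some $F\in L^2$ supported in that ball.

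**Failure of the estimates.** Consider the layers $(1,2)\times\mathbb R^n$ and $(2,4)\times\mathbb R^n$. For $h$ supported in one of them, put $\|h\|_{(p)}=\|(\langle h\rangle_{2,W_Q})_Q\|_{\ell^p}$. This is comparable to the $X^p_2$ norm by definition, and to the $Z^p_2$ norm by duality.

Suppose that $T^+$ is bounded on $X^p_2$, or that $T^-$ is bounded on $Z^p_2$. By Lemma 4 and causality, for one ordering $\Sigma,\Sigma'$ of the two layers we have

$$
\|1_{\Sigma'}\Pi_Ah\|_{(p)}\lesssim\|h\|_{(p)} \tag{15}
$$

for all $h\in L^2(\Sigma)$ with bounded support. Taking adjoints and complex conjugates gives (15) with exponent $p'$ and the layers interchanged. So (15) holds with exponent $p_0$ for some ordering.

Take $h$ to be a $t$-translate of $F$ supported in $\Sigma$. The right side of (15) is finite. The left side is infinite by (14), because $p_0(n-\beta)<n$. This is a contradiction. ∎

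### Proof of Theorem 2(b)

Let $g$ be bounded and supported in a cube $\mathbf K$. Some $t$-translate of $\mathbf K$ lies in a single large region $W_Q$. On functions supported in $W_Q$, the norms of $X^p_q$ and $Z^p_q$ are constant multiples of the $L^q$ norm.

Both norms are monotone, and $T^\pm$ commute with translations in $t$. Hence $\|T^\pm g\|_{L^q(\mathbf K)}\le C\|g\|_q$, with $C$ independent of $\mathbf K$. Now let $\mathbf K$ increase to $\mathbb R^{1+n}$. ∎

### Off-diagonal decay is not enough

**Proposition 9.** *Let $2\le v<n$. There are upward causal operators $S_j$ that are uniformly bounded on $L^2(\mathbb R^{1+n}_+)$ and satisfy (1) uniformly for $1\le u\le v$, but whose norms on every $X^p_q$ tend to infinity.*

*Proof.* Fix $j\ge1$ and $Q_0\in\mathcal D$ of side $1$. For each $P\in\bigcup_{k\ge0}\mathcal D_{jk}(Q_0)$, choose one cube $Q_P\in\mathcal D_j(P)$. Set

$$
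S_jg=2^{jn/v}\sum_P1_{W_{Q_P}}\,\ell(P)^{-n-1}\int_0^{\ell(Q_P)/2}\!\!\int_Pg .
$$

At a given height $t$, only one side length $L=\ell(P)\ge t$ contributes. The kernel $K(t,t')$ vanishes for $t'>t$ and is block diagonal over the cubes $P$ of that size. Each block has $L^u\to L^v$ norm at most $L^{-1-n(1/u-1/v)}$. This gives (1).

Also $\|K(t,t')\|_{2\to2}\le1/L\le1/t$. Hardy's inequality then gives the uniform $L^2$ bound.

For $g=1_{(0,1)\times Q_0}$ we have $N_qg=1_{Q_0}$, while $S_jg=\frac12\,2^{j(n/v-1)}$ on every $W_{Q_P}$. After $k$ stages, the part of $Q_0$ not covered by the cubes $Q_P$ has measure $(1-2^{-jn})^k$. So these cubes cover almost all of $Q_0$. The norm of $S_j$ on $X^p_q$ is therefore at least $\frac12\,2^{j(n/v-1)}$. ∎

## References

[AAAHK] M. A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann, S. Kim, *Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients*, Adv. Math. 226 (2011).

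[AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.

[AA] P. Auscher, A. Axelsson, *Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I*, Invent. Math. 184 (2011).

[AHLR] P. Auscher, H. Hou, E. Lorist, A. Rosén, *Form domination and tent space estimates for operators on the half-space*, arXiv:2609.29712 (2026).

[AL] M. Avellaneda, F.-H. Lin, *Compactness methods in the theory of homogenization*, Comm. Pure Appl. Math. 40 (1987).

[AKMc] A. Axelsson, S. Keith, A. McIntosh, *Quadratic estimates and functional calculi of perturbed Dirac operators*, Invent. Math. 163 (2006).

[DM] G. Dal Maso, L. Modica, *Nonlinear stochastic homogenization and ergodic theory*, J. Reine Angew. Math. 368 (1986).

[F] J. Frehse, *An irregular complex valued solution to a scalar uniformly elliptic equation*, Calc. Var. Partial Differential Equations 33 (2008).

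[HMM] S. Hofmann, S. Mayboroda, A. McIntosh, *Second order elliptic operators with complex bounded measurable coefficients in $L^p$, Sobolev and Hardy spaces*, Ann. Sci. Éc. Norm. Supér. 44 (2011).

[HR13] T. Hytönen, A. Rosén, *On the Carleson duality*, Ark. Mat. 51 (2013).

[HR23] T. Hytönen, A. Rosén, *Causal sparse domination of Beurling maximal regularity operators*, J. Anal. Math. 150 (2023), 645–672; arXiv:2108.10597.

[LN] A. Lerner, F. Nazarov, *Intuitive dyadic calculus: the basics*, Expo. Math. 37 (2019).

[Me] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[Mu] F. Murat, *Compacité par compensation*, Ann. Scuola Norm. Sup. Pisa 5 (1978).
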